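\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Boundary nodal sets without Carleman estimates]
{Boundary nodal sets of Robin and Neumann eigenfunctions without Carleman estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Zhu's sharp upper bound for the
boundary nodal sets of Neumann and Robin eigenfunctions in real analytic
domains. The Cauchy--Kovalevskaya recursion and the three circles theorem
take the place of Carleman estimates, reflection and doubling inequalities.
The resulting bound is uniform over all nonnegative Robin parameters. For
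analytic domains, the same argument also gives the sharp interior bound and
the boundary doubling inequality.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the zeros of real solutions $u\not\equiv0$ of the Robin
eigenvalue problem
\begin{equation}\label{robin}
\left\{\begin{array}{ll}
-\triangle u=\lambda u \quad &\mbox{in } \Omega,\medskip\\
\frac{\partial u}{\partial\nu}+\alpha u=0 \quad &\mbox{on } \partial\Omega,
\end{array}\right.
\end{equation}
where $\alpha,\lambda\in\mathbb R$ and $\nu$ is the outward unit normal.
Throughout, $\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded connected domain
with real analytic boundary. More generally, $\overline\Omega$ may be any
compact connected real analytic Riemannian manifold with real analytic
boundary. The boundary need not be connected. The choice $\alpha=0$ gives the
Neumann problem, and $\lambda=0$ gives the Steklov problem with eigenvalue
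$-\alpha$.

On a closed analytic manifold, Donnelly and Fefferman \cite{DF} proved that the
nodal set of an eigenfunction has measure comparable to $\sqrt\lambda$. Lin
\cite{Lin} found another proof of the upper bound, and Dirichlet and Neumann
conditions were treated in \cite{DF2}. Less is known about the zeros lying on
$\partial\Omega$. Toth and Zelditch \cite{TZ} showed that a Neumann
eigenfunction of an analytic plane domain has $O(\sqrt\lambda)$ of them.
Zelditch \cite{Z} obtained the sharp bound for Steklov eigenfunctions,
improving on Bellov\'a and Lin \cite{BL}. The result in all dimensions is due
to Zhu \cite[Theorem 3 and Corollary 1]{Zh}, who bounded the measure of the
boundary nodal set by $C\sqrt\lambda$ for the Neumann problem and by
$C(|\alpha|+\sqrt{|\lambda|})$ for the Robin problem. Our aim is a simpler
proof of this theorem. We obtain it in a slightly stronger form, with
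$\alpha_-=\max\{-\alpha,0\}$ in place of $|\alpha|$.

\begin{theorem}\label{th1}
There is a constant $C$, depending only on the real analytic domain $\Omega$,
such that every eigenfunction $u$ in \eqref{robin} satisfies
\[
H^{n-2}(\{x\in\partial\Omega\,|\,u(x)=0\})\le C(\alpha_-+\sqrt{|\lambda|}).
\]
In particular, the bound is $C\sqrt\lambda$ for Neumann eigenfunctions.
\end{theorem}

The proof in \cite{Zh} goes through a doubling inequality on $\partial\Omega$.
This is derived from a reflection onto a double manifold with Lipschitz
metric, a local Carleman estimate there, a second Carleman estimate with
boundary terms for the Cauchy problem, and a trace interpolation inequality.
Analytic regularity is brought in afterwards to count the zeros.

We use analyticity from the start, and none of those steps is then needed. To
count zeros, it is enough to bound $u$ from below at one \emph{complex} point
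of the complexified boundary, and in the complex domain the Cauchy problem is
well posed. Let $\max|u|=1$ and $N\approx1+\alpha_-+\sqrt{|\lambda|}$. The
Caccioppoli inequality and the Cauchy--Kovalevskaya recursion extend $u$
holomorphically to polydiscs of fixed size, where $|u|\le C2^N$. By the three
circles theorem, $u$ reaches the size $e^{-CN}$ in every fixed smaller
polydisc. The same recursion, used again at a boundary point, bounds $u$ on
such a polydisc by $2^{N+1}$ times the supremum of its complexified Cauchy
data. So the Cauchy data also reach the size $e^{-CN}$. Under the Robin
condition they are multiples of the trace of $u$, and the Poisson--Jensen
formula finishes the proof.

Along the way we recover the interior bound of \cite[Theorem 2]{Zh}.

\begin{theorem}\label{th2}
Under the assumptions of Theorem \ref{th1},
\[
H^{n-1}(\{x\in\Omega\,|\,u(x)=0\})\le C(\alpha_-+\sqrt{|\lambda|}).
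\]
\end{theorem}

The boundary doubling inequality becomes a by-product. We write
${\bf B}_r(x)$ for a geodesic ball of $\partial\Omega$.

\begin{corollary}\label{cor1}
Under the same assumptions, there are $C,r_0>0$ depending only on $\Omega$
such that
\[
\|u\|_{L^2({\bf B}_{2r}(x))}\le
e^{C(1+\alpha_-+\sqrt{|\lambda|})}\|u\|_{L^2({\bf B}_r(x))}
\]
for all $x\in\partial\Omega$ and $0<r<r_0$.
\end{corollary}

Two comments place these results in context.

\begin{remark}
The tools are classical. Bounding nodal sets by holomorphic extension,
Jensen's formula and integral geometry goes back to \cite{DF} and \cite{Lin}.
On closed manifolds, Toth and Zelditch \cite{TZ1} reduced the nodal bound on a
hypersurface to an exponential lower bound for the restriction, which may be
checked in the complex domain. Our derivative estimates follow the scheme of
Morrey and Nirenberg \cite{MN}, and the use of analytic continuation to prove
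stability for Cauchy problems goes back at least to John \cite{J}. For
interior nodal sets, the closest arguments are those of Kukavica \cite{Ku},
based on elliptic iterates, and of Lin and Zhu \cite{LZ}, who extend the
eigenfunction across the boundary and then apply Carleman estimates. Our
contribution is the direct passage to the boundary trace in Proposition
\ref{pro3}. No result of these papers is used in the proofs.
\end{remark}

\begin{remark}
Interior bounds independent of $\alpha>0$ are known, in analytic domains from
\cite{LTY} and in $C^{1,1}$ domains from \cite{LTY1}; see \cite{LTY2} for Robin
coefficients of either sign. To our knowledge the uniformity in Theorem
\ref{th1} is new. Theorems 1 and 4 of \cite{Zh}, a polynomial interior bound
and the boundary doubling inequality, are stated for domains that are merely
smooth. Our method needs analyticity and does not address that case.
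\end{remark}

In Section 2 we choose coordinates and state two derivative estimates. Section
3 contains the holomorphic extension and the proof of Theorem \ref{th2}.
Theorem \ref{th1} and Corollary \ref{cor1} are proved in Section 4. The
derivative estimates are proved in Section 5, and a lemma on zeros of
holomorphic functions is proved in the appendix. Constants may depend on
$\Omega$ and on the charts we fix, but never on $u$, $\alpha$, $\lambda$ or the
order of a derivative.

\section{Preliminary}

By standard elliptic regularity, $u\in C^\infty(\overline\Omega)$. We normalize
$\max|u|=1$ and let $N$ be the least integer with
$N\ge1+\alpha_-+\sqrt{|\lambda|}$. Thus $|\lambda|\le N^2$ and $-\alpha\le N$.

It suffices to prove Theorems \ref{th1} and \ref{th2} with the bound $CN$,
because $u$ has no zeros when $\alpha_-+\sqrt{|\lambda|}<\varepsilon$ for a
small $\varepsilon=\varepsilon(\Omega)$. Indeed, let $\lambda_*$ be the first
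positive Neumann eigenvalue. By the trace inequality and the min-max
principle, the second Robin eigenvalue is then at least
$(1-C\varepsilon)\lambda_*-C\varepsilon>\varepsilon^2$. So $u$ is a first
eigenfunction and does not vanish in $\Omega$. A zero on $\partial\Omega$ would
have $\partial u/\partial\nu=0$, contrary to Hopf's lemma.

Next we choose, for each $p\in\overline\Omega$, analytic coordinates
$x=(x',x_n)$ centered at $p$. They range over $U_R=\{|x|<R\}$ if $p\in\Omega$,
and over $U_R=\{|x|<R,\ x_n\ge0\}$ if $p\in\partial\Omega$. We require that the
volume element be $dx$. If $p\in\partial\Omega$, we also require that on
$\{x_n=0\}$ the surface element be $dx'$ and $\partial_n=-\partial/\partial\nu$.

To construct them, note that a positive analytic density $J$ becomes $1$ when
the last coordinate is replaced by the integral of $J$ in that coordinate,
starting from $0$. This settles the case $p\in\Omega$. For
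$p\in\partial\Omega$, make this change first in a chart of $\partial\Omega$, and
then in the Fermi coordinates built on the new chart. In the second step $J=1$
on the boundary, so $\partial_n=-\partial/\partial\nu$ is preserved there.

In these coordinates $\triangle=\operatorname{div}(A\nabla)$, where $A$ is the
inverse of the metric. For smooth $\phi$ vanishing near $|x|=R$, we have
\begin{equation}\label{weak}
\int_{U_R}A\nabla u\cdot\nabla\phi\,dx
=\lambda\int_{U_R}u\phi\,dx-\alpha\int_{\{x_n=0\}}u\phi\,dx',
\end{equation}
where the last term is omitted if $p\in\Omega$. Solving the equation for
$\partial_n^2u$ gives
\begin{equation}\label{ck}
\partial_n^2u=\sum_{\sigma\in\Sigma}c_\sigma\,\partial^\sigma u,\qquad
\Sigma=\{\sigma\,|\,|\sigma|\le2,\ \sigma_n\le1\}.
\end{equation}
Only the zeroth order coefficient $-\lambda/A_{nn}$ involves a parameter. After
decreasing $R$, the matrix $A$ is uniformly positive definite, and by
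analyticity there is $C_0\ge1$ such that
\begin{equation}\label{coef}
|\partial^\mu A|\le C_0^{|\mu|+1}|\mu|!,\qquad
|\partial^\mu c_\sigma|\le N^{2-|\sigma|}C_0^{|\mu|+1}|\mu|!
\quad\mbox{in } U_R
\end{equation}
for all multi-indices $\mu$.

We measure derivatives of order $k$ against $w_k=(N+k)!/N!$. Since
$w_k=\binom{N+k}{k}k!$,
\begin{equation}\label{w}
k!\le w_k\le2^{N+k}k!.
\end{equation}
The first estimate is an iterated Caccioppoli inequality.

\begin{lemma}\label{lem1}
There are constants $C$ and $K\ge2C_0$ such that
\[
\|\partial^\gamma u\|_{L^2(U_{R/2})}\le CK^{|\gamma|}w_{|\gamma|}
\qquad\mbox{whenever }\gamma_n\le1.
\]
\end{lemma}

The second is the Cauchy--Kovalevskaya recursion, which will be used twice.

\begin{lemma}\label{lem2}
Let $[v]$ denote either $\|v\|_{L^2(U_{R/2})}$ or $|v(0)|$. Let $M\ge0$,
$K\ge2C_0$ and $L=2C_0\,\sharp\Sigma$. If the inequality
\begin{equation}\label{maj}
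[\partial^\gamma u]\le MK^{|\gamma|}L^{\gamma_n}w_{|\gamma|}
\end{equation}
holds whenever $\gamma_n\le1$, then it holds for all $\gamma$.
\end{lemma}

Both lemmas are proved in Section 5.

\section{Holomorphic extension and interior nodal sets}

Let $D_r(q)=\{z\in\mathbb C^n\,|\,\max_j|z_j-q_j|<r\}$ and $D_r=D_r(0)$.
Polydiscs in $\mathbb C^{n-1}$ carry a prime. Because
$\sum_{|\gamma|=k}k!/\gamma!=n^k$, the bounds $|a_\gamma|\le MB^k k!$ for
$|\gamma|=k$ imply
\begin{equation}\label{taylor}
\Big|\sum_{|\gamma|=k}\frac{a_\gamma}{\gamma!}z^\gamma\Big|\le2^{-k}M
\qquad\mbox{for } z\in D_{1/(2nB)}.
\end{equation}

\begin{proposition}\label{pro1}
For each $p\in\overline\Omega$ there are $\delta,C>0$ such that, in the chart at
$p$, the function $u$ extends holomorphically to $D_{4\delta}$ with
$|u|\le C2^N$.
\end{proposition}

\begin{proof}
Lemmas \ref{lem1} and \ref{lem2} and \eqref{w} give
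$\|\partial^\gamma u\|_{L^2(U_{R/2})}\le C2^N(2KL)^{|\gamma|}|\gamma|!$ for all
$\gamma$. By the Sobolev embedding $W^{n,2}(U_{R/2})\subset L^\infty$ and the
inequality $(k+n)!\le2^{k+n}k!\,n!$, there is a constant $B$ with
\[
\sup_{U_{R/2}}|\partial^\gamma u|\le C2^NB^{|\gamma|}|\gamma|!.
\]
Take $4\delta=\frac1{2n}\min\{1/B,R\}$. By \eqref{taylor}, the Taylor series of
$u$ at $0$ converges in $D_{4\delta}$, and its sum is bounded by $C2^N$. The set
$U_R\cap D_{4\delta}$ is convex and lies in $U_{R/2}$, so \eqref{taylor} also
shows that the Lagrange remainder tends to $0$ there. Hence the sum extends
$u$.
\end{proof}

We keep the letter $u$ for the extension. The three circles theorem turns the
upper bound into a lower bound.

\begin{proposition}\label{pro2}
For each $p\in\overline\Omega$ and $0<r\le\delta$ there is $C$ such that
$\sup_{D_r}|u|\ge e^{-CN}$ in the chart at $p$.
\end{proposition}

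\begin{proof}
Hadamard's three circles theorem, applied on the complex lines through $q$,
shows that $\log\sup_{D_\rho(q)}|u|$ is a convex function of $\log\rho$. If
$q\in D_\delta$, then $D_\delta\subset D_{2\delta}(q)$ and
$D_{3\delta}(q)\subset D_{4\delta}$. Using the radii $\rho<2\delta<3\delta$, we
get
\begin{equation}\label{three}
\sup_{D_\delta}|u|\le e^{CN}\Big(\sup_{D_\rho(q)}|u|\Big)^\theta
\qquad\mbox{for } 0<\rho\le\delta,
\end{equation}
where $\theta\in(0,1)$ depends only on $\rho/\delta$.

Each chart defines a relatively open subset of $\overline\Omega$, namely
$U_R\cap D_\delta$. Fix a finite cover $O_1,\dots,O_l$ by such sets, with $O_1$
coming from the chart at $p$. Let $u_i$ be the extension in the $i$th chart,
and let $m_i=\sup_{D_{\delta_i}}|u_i|$.

Suppose that $O_i$ meets $O_j$, and fix $q\in O_i\cap O_j\cap\Omega$. The change
of coordinates from the $i$th chart to the $j$th is analytic. It therefore
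extends to a holomorphic map $T:D_\rho(q)\to D_{\delta_j}$ for some small
$\rho$ independent of $u$. The identity $u_i=u_j\circ T$ holds at real points
near $q$, hence on $D_\rho(q)$. Now \eqref{three} gives
$m_i\le e^{CN}m_j^\theta$.

Some $m_i$ is at least $1$, since $\max|u|=1$. As $\overline\Omega$ is connected,
that $O_i$ is joined to $O_1$ by a chain of at most $l$ overlapping sets.
Therefore $m_1\ge e^{-CN}$. We conclude by applying \eqref{three} with $q=0$ and
$\rho=r$.
\end{proof}

Zeros are counted with the following form of Jensen's inequality, proved in
the appendix. Set $I=[-\frac14,\frac14]$.

\begin{lemma}\label{lem3}
Let $f$ be holomorphic near the closed unit polydisc of $\mathbb C^d$, $d\ge1$.
Assume that $f$ is real at real points and that $|f|\le1$ on this polydisc. If
$\max_j|\zeta_j|\le\frac12$ and $f(\zeta)\ne0$, then
\[
H^{d-1}(\{x\in I^d\,|\,f(x)=0\})+\int_{I^d}\log\frac1{|f|}\,dx
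\le C(d)\log\frac1{|f(\zeta)|}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th2}]
In the chart at $p$, apply Lemma \ref{lem3} with $d=n$ to
$u(2\delta z)/(C2^N)$. Proposition \ref{pro2} with $r=\delta$ supplies a point
$\zeta$ where this function has modulus at least $e^{-CN}$. So the nodal set has
measure at most $CN$ in a fixed neighborhood of $p$. Finitely many of these
neighborhoods cover $\overline\Omega$.
\end{proof}

\section{Boundary nodal sets and doubling inequality}

Let $p\in\partial\Omega$. In the chart at $p$, consider the normalized trace
\[
f(z')=(1+|\alpha|)\,u(z',0),\qquad z'\in D'_{4\delta}.
\]
The next proposition is the main point of the paper.

\begin{proposition}\label{pro3}
There is $C$ such that $\sup_{D'_{3\delta}}|f|\le C2^N$ and
$\sup_{D'_\delta}|f|\ge e^{-CN}$.
\end{proposition}

\begin{proof}
The boundary condition $\partial_nu(z',0)=\alpha u(z',0)$ holds for real $z'$,
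hence for all $z'\in D'_{4\delta}$. Thus
\begin{equation}\label{data}
|f(z')|=|u(z',0)|+|\partial_nu(z',0)|.
\end{equation}
The upper bound follows from Proposition \ref{pro1} and Cauchy's inequality.

Let $m=\sup_{D'_\delta}|f|$ and $K=\max\{2C_0,1/\delta\}$. By \eqref{data} and
Cauchy's inequalities in $z'$,
\[
|\partial^\gamma u(0)|\le mK^{|\gamma|}|\gamma|!\le mK^{|\gamma|}w_{|\gamma|}
\qquad\mbox{whenever }\gamma_n\le1.
\]
Lemma \ref{lem2} with $[v]=|v(0)|$, together with \eqref{w}, gives
$|\partial^\gamma u(0)|\le2^Nm(2KL)^{|\gamma|}|\gamma|!$ for all $\gamma$. Put
$r=1/(4nKL)\le\delta$ and sum the Taylor series using \eqref{taylor}. We obtain
\[
\sup_{D_r}|u|\le2^{N+1}m.
\]
The left side is at least $e^{-CN}$ by Proposition \ref{pro2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Apply Lemma \ref{lem3} with $d=n-1$ to $f(2\delta z')/(C2^N)$, at a point
$\zeta$ supplied by Proposition \ref{pro3}. Since $f$ is a nonzero multiple of
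the trace of $u$,
\[
H^{n-2}(\{x'\in2\delta I^{n-1}\,|\,u(x',0)=0\})\le CN.
\]
The cube $2\delta I^{n-1}$ is a neighborhood of $p$ in $\partial\Omega$ that
does not depend on $u$, and the chart is bi-Lipschitz on it. A finite cover of
$\partial\Omega$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By compactness we may assume that $x$ has coordinate $q\in D'_{\delta/2}$ in a
fixed boundary chart. Let $\Phi(\rho)=\sup_{D'_\rho(q)}|f|$. Proposition
\ref{pro3} gives $\Phi(5\delta/2)\le e^{CN}\Phi(3\delta/2)$. Since $\log\Phi$ is
convex in $\log\rho$, it follows that
\[
\Phi(s)\le(s/\rho)^{CN}\Phi(\rho)\qquad\mbox{for } 0<\rho<s\le3\delta/2.
\]
Apply Lemma \ref{lem3} to $f(q+\rho z')/\Phi(\rho)$. It shows that the mean of
$\log(\Phi(\rho)/|f|)$ over $Q=q+\rho I^{n-1}$ is at most
$C\log(\Phi(\rho)/\Phi(\rho/2))\le CN$. By concavity of the logarithm,
$\int_Qf^2\ge e^{-CN}\rho^{n-1}\Phi(\rho)^2$. For small $r$, take $\rho=cr$ so
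that $Q\subset{\bf B}_r(x)\subset{\bf B}_{2r}(x)\subset D'_{\kappa\rho}(q)$, with
fixed $c>0$ and $\kappa>1$. Then
\[
\int_{{\bf B}_{2r}(x)}f^2\le C\rho^{n-1}\Phi(\kappa\rho)^2
\le e^{CN}\rho^{n-1}\Phi(\rho)^2\le e^{CN}\int_{{\bf B}_r(x)}f^2.\qedhere
\]
\end{proof}

\begin{remark}
Neither term in Theorem \ref{th1} can be improved. On the flat cylinder
$(\mathbb R/2\pi\mathbb Z)^{n-1}\times[0,1]$, the function $\cos kx_1$ has
$\alpha=0$ and $\lambda=k^2$. On the unit ball, $\operatorname{Re}(x_1+ix_2)^k$
has $\alpha=-k$ and $\lambda=0$. In both cases the boundary nodal set has
measure comparable to $k$.
\end{remark}

\section{Derivative estimates}

Both proofs are inductions based on the Leibniz rule. We use the identity
$\sum_{\mu\le\beta,\,|\mu|=j}\binom\beta\mu=\binom{|\beta|}j$ and the following
immediate properties of the weights:
\begin{equation}\label{ww}
w_k=(N+k)w_{k-1},\qquad
\binom kj j!\,w_{l-j}\le w_l\quad\mbox{for } 0\le j\le k\le l.
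\end{equation}

\begin{proof}[Proof of Lemma \ref{lem1}]
Fix $\eta\in C_0^\infty(\{|x|<R\})$ with $0\le\eta\le1$ and $\eta=1$ for
$|x|\le R/2$. Write $\|\cdot\|$ for the norm of $L^2(U_R)$, and set
\[
E_k=\max\{\|\eta^{k+1}\nabla\partial^\beta u\|\ :\ |\beta|=k,\ \beta_n=0\}.
\]
For such a $\beta$, let $v=\partial^\beta u$, $\chi=\eta^{k+1}$ and
$F=\partial^\beta(A\nabla u)-A\nabla v$. Take
$\phi=(-1)^k\partial^\beta(\chi^2v)$ in \eqref{weak} and integrate by parts in
$x'$. The terms containing $\lambda$ and $\alpha$ have constant coefficients,
so
\begin{equation}\label{energy}
\int_{U_R}(A\nabla v+F)\cdot\nabla(\chi^2v)\,dx
=\lambda\|\chi v\|^2-\alpha\int_{\{x_n=0\}}(\chi v)^2\,dx'.
\end{equation}
Let $X=\|\chi\nabla v\|$, $Y=(N+k)\|\eta^kv\|$ and $W=\|\chi F\|$. Then
$N\|\chi v\|\le Y$ and $\|v\nabla\chi\|\le CY$. In a boundary chart we also have
\[
\int_{\{x_n=0\}}(\chi v)^2\,dx'=-2\int_{U_R}\chi v\,\partial_n(\chi v)\,dx
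\le C\|\chi v\|(X+Y).
\]
As $\lambda\le N^2$ and $-\alpha\le N$, the right side of \eqref{energy} is at
most $CY(X+Y)$. The left side is at least $cX^2-C(XY+XW+YW)$. Hence
\[
X\le C(Y+W).
\]

For $k=0$ we have $F=0$, so $E_0\le CN$. For $k\ge1$ we have
$\|\eta^kv\|\le E_{k-1}$. Expanding $F$ by the Leibniz rule, and using
\eqref{coef} and $\chi\le\eta^{k-j+1}$, we find
\[
E_k\le C(N+k)E_{k-1}+C\sum_{j=1}^k\binom kj j!\,C_0^{j+1}E_{k-j}.
\]
Choose $K\ge2C_0$ so large that $C/K+CC_0\sum_{j\ge1}(C_0/K)^j\le1$. Then
\eqref{ww} gives, by induction,
\[
E_k\le K^kw_kE_0\le CK^kw_{k+1}.
\]
If $\gamma\ne0$ and $\gamma_n\le1$, then $\partial^\gamma u$ is a component of
some $\nabla\partial^\beta u$ with $\beta_n=0$ and $|\beta|=|\gamma|-1$, and the
claim follows. The case $\gamma=0$ holds because $|u|\le1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2}]
Both choices of $[\,\cdot\,]$ are seminorms satisfying
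$[cv]\le\sup|c|\,[v]$. We argue by induction on $\gamma_n\ge2$. Write
$\partial^\gamma=\partial^\beta\partial_n^2$ with $|\beta|=k$, and apply
$\partial^\beta$ to \eqref{ck}. Every derivative of $u$ on the right has order
at most $\gamma_n-1$ in $x_n$. By \eqref{coef} and the induction hypothesis,
\[
[\partial^\gamma u]\le\sum_{\sigma\in\Sigma}\sum_{j=0}^k\binom kj j!\,
C_0^{j+1}N^{2-|\sigma|}\,MK^{k-j+|\sigma|}L^{\gamma_n-1}w_{k-j+|\sigma|}.
\]
By \eqref{ww}, $N^{2-|\sigma|}w_{k-j+|\sigma|}\le w_{k+2-j}$ and
$\binom kj j!\,w_{k+2-j}\le w_{k+2}$. Therefore
\[
[\partial^\gamma u]\le MK^{k+2}L^{\gamma_n-1}w_{k+2}\cdot
C_0\,\sharp\Sigma\sum_{j\ge0}(C_0/K)^j\le MK^{k+2}L^{\gamma_n}w_{k+2},
\]
which is \eqref{maj}.
\end{proof}

\begin{remark}
The proof also applies to Dirichlet eigenfunctions, with $N$ the least integer
that is at least $1+\sqrt\lambda$. The test function above vanishes on
$\{x_n=0\}$, so \eqref{energy} holds with no boundary term, and \eqref{data}
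holds for $f=\partial_nu(\cdot,0)$. This recovers the bound
$H^{n-2}(\{x\in\partial\Omega\,|\,\nabla u(x)=0\})\le C\sqrt\lambda$ of Zhu
\cite{Zh1}.
\end{remark}

\section{Appendix}

Estimates like Lemma \ref{lem3} are well known; compare \cite{DF} and
\cite{Lin}. We give a proof because we need the point $\zeta$ to be complex.

\begin{proof}[Proof of Lemma \ref{lem3}]
First let $h$ be any function holomorphic near the closed unit disc, with
$|h|\le1$ on the disc, and let $|\zeta|\le\frac12$. We claim that
\begin{equation}\label{one}
\sharp\{t\in I\,|\,h(t)=0\}+\int_I\log\frac1{|h(t)|}\,dt
\le C\log\frac1{|h(\zeta)|}.
\end{equation}
We may assume $h(\zeta)\ne0$. The Poisson--Jensen formula reads
\[
\log\frac1{|h(z)|}=P(z)+\sum_aG(z,a),\qquad
G(z,a)=\log\Big|\frac{1-\bar az}{z-a}\Big|,
\]
where $P\ge0$ is harmonic and $a$ runs over the zeros of $h$ in the open disc,
with multiplicity. From $1-e^{-2G}\le2G\le e^{2G}-1$ we get
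\[
\frac{(1-|z|^2)(1-|a|^2)}{|1-\bar az|^2}\le2G(z,a)
\le\frac{(1-|z|^2)(1-|a|^2)}{|z-a|^2}.
\]
The first inequality gives $1-|a|\le6G(\zeta,a)$. We also have
$\int_IG(t,a)\,dt\le C(1-|a|)$: use the second inequality if $|a|\ge\frac12$,
and $G(t,a)\le\log(2/|t-a|)$ otherwise. A zero in $I$ has $1-|a|\ge\frac34$,
and $P\le CP(\zeta)$ on $I$ by Harnack's inequality. So the left side of
\eqref{one} is at most $CP(\zeta)+C\sum_aG(\zeta,a)$, which proves the claim
and the case $d=1$.

Now let $d\ge2$ and $Z=\{x\in I^d\,|\,f(x)=0\}$. For $y\in I^{d-1}$, let
$\mathcal N_j(y)$ be the number of points of $Z$ that project to $y$ along the
$j$th axis. By \eqref{one} in the first variable,
\[
\mathcal N_1(y)+\int_I\log\frac1{|f(t,y)|}\,dt\le C\log\frac1{|f(\zeta_1,y)|}.
\]
Integrate in the remaining variables one at a time, using \eqref{one} at each
step. This yields
\[
\int_{I^{d-1}}\mathcal N_1\,dy+\int_{I^d}\log\frac1{|f|}\,dx
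\le C^d\log\frac1{|f(\zeta)|},
\]
and the same bound holds for each $\mathcal N_j$.

Every zero of $f$ has finite order. Hence $Z$ is covered by the countably many
smooth hypersurfaces
$\{\partial^\gamma f=0,\ \nabla\partial^\gamma f\ne0\}$. Split $Z$ into disjoint
Borel subsets of these, and let $\omega$ be the unit normal on each piece. Since
$\sum_j|\omega_j|\ge1$, the area formula for the coordinate projections gives
\[
H^{d-1}(Z)\le\sum_{j=1}^d\int_Z|\omega_j|\,dH^{d-1}
=\sum_{j=1}^d\int_{I^{d-1}}\mathcal N_j\,dy.\qedhere
\]
\end{proof}

\end{document}
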